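\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Integrable Riemann type hydrodynamic systems]{On the complete classification of Lax integrable generalized Riemann type hydrodynamic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hydrodynamic systems $D_t^{N-1}u=\bar z_x^{\,s}$, $D_t\bar z=0$ are classified for all $N\ge2$ and all real $s\neq0$. Autonomous polynomial Lax representations with a non-removable spectral parameter are obtained for $(N,s)=(3,2)$ and $(5,3/2)$. Outside these and the linearizable cases, every local Lax representation is proved to be gauge equivalent to an abelian one, and all local conservation laws and invariant symplectic operators are found. In particular the system with $s=2$, which was thought to be integrable for every $N$, is integrable only for $N=3$.
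\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the family of Riemann type hydrodynamic flows
\begin{equation}\label{sys}
D_t^{N-1}u=\bar z_x^{\,s},\qquad D_t\bar z=0,
\end{equation}
where $N\ge2$ is an integer, $s\ne0$ is real, and the differentiations $D_x:=\partial/\partial x$, $D_t:=\partial/\partial t+u\,\partial/\partial x$ satisfy $[D_x,D_t]=u_xD_x$. We work where $\bar z_x>0$ and write $u_i:=D_t^ix$, so that $u_0=x$, $u_1=u$ and $z:=u_N=\bar z_x^{\,s}$. Then \eqref{sys} is an evolution system for $(u_1,\dots,u_{N-1},\bar z)$, whose vector field we denote by $K$.

The family is a modification of the hierarchy $D_t^Nu=0$, for which Lax representations are known for every $N$ \cite{PAPP,PAPP1}. The case $s=2$ was studied by Blackmore, Prykarpatsky, Artemowych and Prykarpatsky \cite{BPAP}; see also \cite{BPBP}. For $N=3$ they gave two compatible Poissonian structures, a hierarchy of conservation laws and a Lax representation that contains $t$ explicitly, and they left open the construction of an autonomous one. They also quoted the case $N=2$ as integrable, and asserted without proof that the flow is Lax integrable and bi-Hamiltonian for every $N$. We solve the open problem, show that the assertion fails for every $N\ne3$, and treat all exponents $s$.

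Fix a point of the infinitely prolonged system. Let $\mathcal K$ be the ring of \emph{local functions}, that is, germs at this point of complex-valued analytic functions of $t$, $x$, the fields $u_1,\dots,u_{N-1},\bar z$ and finitely many of their $x$-derivatives. A \emph{Lax representation} is a pair of square matrices $(A,l)$ over $\mathcal K$ for which the system $D_tf=Af$, $D_xf=lf$ is compatible:
\begin{equation}\label{zs}
D_tl+u_xl=D_xA+[A,l].
\end{equation}
A \emph{gauge transformation} is a substitution $f\mapsto Gf$ with $G$ invertible over $\mathcal K$. A $1\times1$ representation is a \emph{conservation law} with density $l$. It is \emph{trivial} if $(A,l)=(D_tg,D_xg)$ with $g\in\mathcal K$; the mass density $\bar z_x$ is trivial in this sense. A representation is \emph{abelian} if it is a linear combination of conservation laws whose coefficients are commuting constant matrices.

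An \emph{invariant operator} is a skew-adjoint matrix differential operator $\Omega$ in $D_x$ over $\mathcal K$ with $d\Omega/dt+\Omega K'+K'^{,*}\Omega=0$. If the flow is Hamiltonian for a Poissonian operator whose inverse is differential, then that inverse is invariant. In the variables used here, both structures of \cite{BPAP} are of this kind.

We call $(N,s)$ \emph{exceptional} if
\[
s=-1\quad\text{or}\quad (N,s)\in\{(2,1),\ (3,\tfrac12),\ (3,2),\ (5,\tfrac32)\}.
\]
Our main result is the following.

\begin{proposition}\label{main}
\textup{(a)} For $(N,s)=(3,2)$ the flow \eqref{sys} has the Lax representation
\begin{equation}\label{lax3}
A=\begin{pmatrix}0&1\\ \lambda z&0\end{pmatrix},\qquad
l=\lambda\begin{pmatrix}u_{1,x}&-2\\ u_{2,x}-2\lambda z&-u_{1,x}\end{pmatrix},
\end{equation}
and for $(N,s)=(5,\frac32)$ it has the Lax representation
\begin{equation}\label{lax5}
A=\begin{pmatrix}0&1&0\\0&0&1\\ \lambda z&0&0\end{pmatrix},\qquad
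l=\lambda\begin{pmatrix}u_{2,x}&-3u_{1,x}&6\\ u_{3,x}+6\lambda z&-2u_{2,x}&3u_{1,x}\\ u_{4,x}&6\lambda z-u_{3,x}&u_{2,x}\end{pmatrix}.
\end{equation}
For $\lambda>0$ these are pairwise gauge inequivalent, and none is gauge equivalent to an abelian one. Both flows have infinitely many independent conservation laws.

\textup{(b)} In the other exceptional cases the flow reduces to a linear equation with constant coefficients and has infinitely many independent conservation laws.

\textup{(c)} If $(N,s)$ is not exceptional, then every Lax representation, of any matrix size and differential order, is gauge equivalent to an abelian one. The conservation laws modulo trivial ones form a space of dimension
\[
d=\begin{cases}
0,& N\text{ even},\ s\ne1,\\
1,& N\text{ even},\ s=1,\\
3,& N\text{ odd},\ s\ne(N+1)/(N-1),\\
4,& N\text{ odd},\ s=(N+1)/(N-1).
\end{cases}
\]
For even $N$ there is no nonzero invariant operator. For odd $N$ there is exactly one up to a constant factor, and the flow is Hamiltonian with respect to it.
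\end{proposition}

Thus for $s=2$ and even $N$ every Lax representation is gauge equivalent to zero. For $s=2$ and odd $N\ge5$ there are exactly three conservation laws and one invariant operator.

The proof starts from Lagrangian variables, used for the Gurevich--Zybin system by Pavlov \cite{Pa}. They turn \eqref{sys} into the scalar equation $x_y=(\partial_t^Nx)^{-1/s}$. The exceptional scalar equations are known to be integrable. The case $(3,2)$ is the potential Harry Dym equation, and $(5,\frac32)$ is its fifth order analogue \cite{KD,DP,EE1}. Euler and Euler \cite{EE2} discuss the same list in terms of symmetries and leave its completeness open. Earlier negative results for related scalar equations are due to Bilge \cite{Bi}, in orders at least seven, and to Vodov\'a \cite{Vo}, in order three. We use the canonical densities of \cite{MSS}, Marvan's characteristic \cite{Ma} and the normal form of Igonin and Manno \cite{IM}. What is new is the link between \eqref{sys} and these scalar equations, and the exhaustive description in (c).

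\section{Symplectic integrability analysis}

\subsection{Lagrangian variables}

Put $y:=\bar z$, $\partial:=D_t$ and $D:=\bar z_x^{-1}D_x$. As noticed in \cite{BPAP}, $\partial$ and $D$ commute, because $D_t\bar z_x=-u_x\bar z_x$. They are the partial derivatives in the coordinates $(t,y)$. Since $Dx=1/\bar z_x$, we obtain
\begin{equation}\label{scalar}
Du_0=F(u_N),\qquad u_j=\partial^ju_0,\qquad F(z):=z^m,\quad m:=-1/s.
\end{equation}
Throughout we write
\[
z_j:=u_{N+j},\qquad F_j:=\partial^jF=Du_j,\qquad b:=z^{(m-1)/N},\qquad a:=F'(z)=mb^N .
\]
A prime on a function of one variable denotes its derivative. Unless $s=-1$, we have $a'\neq0$.

No local information is lost in \eqref{scalar}. The functions $t,x,\bar z$ and $D_x^ju_i$ ($1\le i\le N$, $j\ge0$) are coordinates on the prolonged system \eqref{sys}. The index $i+jN$ runs once through the positive integers, and $D_x^ju_i$ is a function of $u_1,\dots,u_{i+jN}$ whose derivative in the last variable is $(\bar z_xa)^j\ne0$. The change of coordinates is therefore triangular and invertible, and $\mathcal K$ is the ring of analytic germs in $t,y,u_0,u_1,\dots$. The \emph{order} of a function is the largest $j$ for which it depends on $u_j$. With $B:=l/\bar z_x$, condition \eqref{zs} becomes
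\begin{equation}\label{zc}
DA-\partial B+[A,B]=0 .
\end{equation}

\subsection{Canonical densities}

Give $z_j$ the weight $j$. Let $\mathcal P_k$ consist of the polynomials in $z_1,z_2,\dots$ of weight at most $k$ whose coefficients are local functions of order at most $N$. Then $\partial\mathcal P_k\subset\mathcal P_{k+1}$ and $D\mathcal P_k\subset\mathcal P_{k+N}$. For a vector $W$, a matrix $H$ over $\mathcal P_0$ and $k\ge0$ we have
\begin{equation}\label{int}
\partial W+HW\in\mathcal P_{k+1}\ \Longrightarrow\ W\in\mathcal P_k .
\end{equation}
Indeed, if $z_i$ with $i\ge1$ is the highest variable in $W$, then $W_{z_i}=(\partial W+HW)_{z_{i+1}}\in\mathcal P_{k-i}$. Subtract from $W$ a primitive of $W_{z_i}$ that lies in $\mathcal P_k$, and repeat.

The \emph{leading part} of $W\in\mathcal P_k$ is obtained by keeping the terms of weight $k$ and freezing $t,y,u_0,\dots,u_{N-1}$ at chosen values. It lies in the graded ring $\mathcal A$ of polynomials in $z_1,z_2,\dots$ with coefficients analytic in $z$. Taking leading parts commutes with $\partial$ and $D$, and $D$ acts on $\mathcal A$ by $Dz=F_N$.

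In the rest of this subsection $N$ is odd and $(N,s)$ is not exceptional. A homogeneous $\rho\in\mathcal A$ is \emph{conserved} if $D\rho\in\partial\mathcal A$. Equivalently, $\Gamma:=\delta\rho/\delta z$ satisfies $D\Gamma=a\,\partial^N\Gamma$. Now $z=w(t)^{1/m}$ is a stationary solution of $Dz=F_N$ whenever $w$ is a polynomial of degree less than $N$. Hence, for a conserved $\rho$, the value of $\Gamma$ on such a solution is a polynomial in $t$ of degree less than $N$. We apply this test only to power functions, for which all identities extend to $z>0$.

For $\rho=1/b$, the value of $\Gamma$ is a nonzero multiple of $w^\beta$ with $\beta=(1-m-N)/(Nm)$. The choices $w=t$ and $w=t^{N-1}$ force $\beta\in\{0,1\}$. For $N=3$ both values are exceptional. So $1/b$ can be conserved only if
\begin{equation}\label{two}
m=1-N,\ N\ge5,\qquad\text{or}\qquad m=\frac{1-N}{1+N},\ N\ge7 .
\end{equation}
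For $\rho=\frac12z^\mu z_1^2$ and $w=t$ we find
\[
\Gamma=-z^\mu z_2-\tfrac{\mu}{2}z^{\mu-1}z_1^2=-\frac{\mu+2-2m}{2m^2}\,t^{(\mu+1)/m-2}.
\]
The densities $(\partial b)^2/b$ and $b^{N+2}z_1^2$ are of this form up to a constant factor. In the first case of \eqref{two} they have $\mu=-3$ and $\mu=-N-2$, and the exponents of $t$ are $\frac{4-2N}{N-1}$ and $\frac{3-N}{N-1}$. In the second case both have $\mu=-\frac{2(N+2)}{N+1}$, and the exponent is $\frac{5-N}{N-1}$. Each exponent is negative, and each time $\mu+2-2m\neq0$. So under \eqref{two} neither density is conserved.

Put $M:=\partial^N\circ a$, and define the derivation $T(L):=D(L)-[M,L]$ of pseudo-differential operators. Note that
\begin{equation}\label{lead}
[M,g\partial^j]=Nab^j\,\partial(b^{-j}g)\,\partial^{j+N-1}+\text{lower terms}.
\end{equation}
Let $L=b^k\partial^k+\cdots$, with $k\ne0$, be an operator over $\mathcal A$ that is homogeneous of weight $k$, where $\partial$ has weight $1$. Set $R:=L^{1/k}=b\partial+\cdots$. By the Leibniz rule, $\ord T(R^{\pm1})=\ord T(L)-k\pm1$. Recall that the residue of a commutator is a total derivative \cite{Ad}. Hence, if $\ord T(L)\le k-2$, then $\res R^{-1}=1/b$ is conserved and \eqref{two} holds.

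Suppose that $\ord T(L)\le k-4$. Then $N\ge5$ and $\res R$ is conserved as well. To compute it, put $R_0:=(M/m)^{1/N}=b\partial+\cdots$, and let $j\le0$ be the order of $R-R_0$. The operator $[M,R-R_0]=D(R)-T(R)$ has order at most $1$. If $j>2-N$, then \eqref{lead} makes the leading coefficient of $R-R_0$ a constant multiple of $b^j$, although its weight is $1-j>0$. So $j\le-3$ and $\res R=\res R_0$.

With $\delta:=b\partial$ and $\phi:=\partial b$ we have $b^N\partial^N=(\delta-(N-1)\phi)\cdots(\delta-\phi)\delta$. Conjugation by a power of $b$ therefore takes $M/m$ to a product of the factors $\delta-(i-\frac{N-1}2)\phi$, $0\le i<N$. This product equals
\[
\delta^N+\Big(-\frac{N(N^2-1)}{24}\phi^2+\mathrm{const}\cdot\delta(\phi)\Big)\delta^{N-2}+\cdots .
\]
Conjugation changes residues only by total derivatives. Hence $\res R\equiv-\frac{N^2-1}{24}(\partial b)^2/b$, and this density is not conserved. We have proved the following.

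\begin{proposition}\label{obs}
Let $N$ be odd and $(N,s)$ not exceptional. Every homogeneous operator $L=b^k\partial^k+\cdots$ over $\mathcal A$ with $k\ne0$ satisfies $\ord T(L)>k-4$. If one of them satisfies $\ord T(L)\le k-2$, then $b^{N+2}z_1^2$ is not conserved.
\end{proposition}

\subsection{Poissonian structure analysis}

For a solution $\xi=(\xi_1,\dots,\xi_{N-1},\bar\xi)$ of the linearization of \eqref{sys}, put
\[
Q_0:=-\bar\xi/\bar z_x,\qquad Q_i:=\xi_i+u_{i,x}Q_0 .
\]
This invertible substitution turns the linearized system into $Q_i=\partial^iQ$, $DQ=a\,\partial^NQ$, where $Q:=Q_0$.

Let $N$ be odd. Take a second solution $\tilde\xi$. The skew-symmetric form
\begin{equation}\label{form}
\int\sum_{i=0}^{N-1}(-1)^iQ_i\,D_x\tilde Q_{N-1-i}\,dx
\end{equation}
defines an invariant operator, because $\partial\sum_i(-1)^iQ_iD\tilde Q_{N-1-i}=D(Q\,\partial^N\tilde Q)$. In Lagrangian variables the form has constant coefficients, so it is closed. The flow satisfies $(-1)^iD\,\partial u_{N-1-i}=\delta H/\delta u_i$ for $0\le i<N$, where
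\[
H=\int\Big(\frac12\sum_{i=1}^{N-1}(-1)^iu_i\,Du_{N-i}+\Phi(Du_0)\Big)dy,\qquad \Phi'(w)=-w^{-s}.
\]
Thus the flow is Hamiltonian for every odd $N$ and every $s$. For $N=3$ this is, up to sign, the structure $\bar\eta$ of \cite{BPAP}.

Now let $(N,s)$ be non-exceptional and let $\Omega$ be invariant. The skew-symmetrization of $\xi\cdot\Omega\tilde\xi$ is a conserved density. In Lagrangian variables it gives a relation $D\omega=\partial\tilde\omega$ between skew-symmetric bilinear differential expressions in $Q,\tilde Q$, where $\bar z_x\tilde\omega$ is that density. Integration by parts gives $\omega=QJ\tilde Q+\partial\theta$, where $J$ is a skew-adjoint differential operator in $\partial$ with
\begin{equation}\label{J}
D(J)+J\circ a\partial^N+(-1)^N\partial^N\circ aJ=0 .
\end{equation}
If $J=0$, then $\tilde\omega=D\theta$, the density is a total $x$-derivative, and $\Omega=0$. So the linear map $\Omega\mapsto J$ is injective. For even $N$ the highest coefficient in \eqref{J} is $2a$ times that of $J$, whence $J=0$.

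For odd $N$, the operator $L:=J\partial^{-N}=\sum_{j\le k}L_j\partial^j$, $L_k\neq0$, satisfies $T(L)=0$. By \eqref{lead}, $L_k=c(y)b^k$. Moreover, the coefficient of $\partial^{j+N-1}$ in $T(L)$ shows that $\partial(b^{-j}L_j)\in\mathcal P_{k-j+1}$ once $L_i\in\mathcal P_{k-i}$ for all $i>j$. By \eqref{int} and descending induction, $L_j\in\mathcal P_{k-j}$ for all $j$. The leading part of $L$ is then annihilated by $T$, so Proposition \ref{obs} forces $k=0$.

It follows that $T(L-c)=-c'$. Suppose that $L-c\ne0$. Its order $k_1$ satisfies $1-N\le k_1<0$, because $J-c\partial^N$ is skew-adjoint. The term $c'$ has weight $0<k_1+N$, so it affects neither the induction nor the equation for the leading part. This again contradicts Proposition \ref{obs}. Hence $J=c\partial^N$ with $c$ constant, which gives the next statement.

\begin{proposition}\label{symp}
If $(N,s)$ is not exceptional, the invariant operators are zero for even $N$, and are the constant multiples of \eqref{form} for odd $N$.
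\end{proposition}

\section{Differential-algebraic integrability analysis: the general case}

In this section $(N,s)$ is not exceptional.

\subsection{Normal form and characteristic}

Denote the coordinates of the base point by $t^0,y^0,u_j^0$. By \cite[Theorem 1]{IM}, every analytic solution of \eqref{zc} is gauge equivalent to a \emph{normal} one, which means that
\begin{itemize}
\item[(N1)] for each $j\ge1$, $A_{u_j}=0$ when $u_i=u_i^0$ for all $i\ge j$;
\item[(N2)] $A=0$ when $u_i=u_i^0$ for all $i$;
\item[(N3)] $B=0$ when $t=t^0$ and $u_i=u_i^0$ for all $i$.
\end{itemize}
Let $(A,B)$ be normal. Let $\mathfrak g$ be the Lie algebra generated by the Taylor coefficients of $A$ and $B$, and let $\mathfrak z$ be its centre. The operators $\nabla:=\partial-\ad A$ and $\nabla_y:=D-\ad B$ commute on $\mathfrak g$-valued functions. If $\ad A$ has order at most $r\ge0$, then \eqref{zc} shows that $\ad B$ has order at most $r+N-1$.

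We claim that, for $\mathfrak g$-valued $W$,
\begin{equation}\label{centre}
\nabla W=0\ \Longrightarrow\ W\text{ is a $\mathfrak z$-valued function of }y .
\end{equation}
If $W$ has order at most $j\ge0$, then $W_{u_j}=[A_{u_{j+1}},W]$, and (N1) gives $W_{u_j}=0$. So $W=W(t,y)$, and (N2) gives $W_t=[A,W]=0$. The same argument applies to $\nabla_yW=W'-[B,W]$, so $[B,W]$ depends only on $y$ and vanishes by (N3). In particular $\nabla W'=0$. By induction all derivatives of $W$ commute with $A$ and $B$, and analyticity gives \eqref{centre}.

The \emph{characteristic} \cite{Ma} of the representation is
\[
C:=\sum_j(-\nabla)^jA_{u_j}.
\]
A gauge transformation replaces it by $GCG^{-1}$, and it satisfies
\begin{equation}\label{char}
\nabla_yC+(-\nabla)^N(aC)=0 .
\end{equation}
To obtain \eqref{char}, put $\mathbf v_Q:=\sum_j(\partial^jQ)\,\partial/\partial u_j$. Then $\mathbf v_QA\equiv QC$ modulo the image of $\nabla$, and $[\mathbf v_Q,D]=\mathbf v_{a\partial^NQ-DQ}$. Applying $\mathbf v_Q$ to \eqref{zc} shows that $Q$ times the left side of \eqref{char} lies in the image of $\nabla$. Since $Q=Q(t)$ is arbitrary, \eqref{char} follows.

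In the scalar case $C$ is the variational derivative of $A$. Conversely, a variational derivative that satisfies \eqref{char} comes from a conservation law, because the kernel of the Euler operator consists of total derivatives \cite{Ol}.

We shall repeatedly use the commutation rule
\begin{equation}\label{comm}
(\nabla W)_{u_j}=\nabla W_{u_j}+W_{u_{j-1}}-[A_{u_j},W].
\end{equation}
If $A$ has order at most $r$, it shows that $C$ has order at most $2r$, and that
\begin{equation}\label{helm}
C_{u_{2r}}=(-1)^rA_{u_ru_r}\quad(r\ge1),\qquad C_{u_{2r-1}}=r\nabla C_{u_{2r}}\quad(r\ge2).
\end{equation}
For the second formula, note that the $u_{2r-1}$-derivatives of $\nabla^rA_{u_r}$ and $\nabla^{r-1}A_{u_{r-1}}$ are $r\nabla A_{u_ru_r}+A_{u_ru_{r-1}}$ and $A_{u_ru_{r-1}}$. If the order of $A$ is exactly $r\ge1$, then $A_{u_ru_r}\ne0$ by (N1). Together with (N2), this shows that $C=0$ implies $A=0$. Then $\partial B=0$, and $B=0$ by (N3).

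It is therefore enough to prove that
\begin{equation}\label{goal}
C=c_1\gamma_1+\dots+c_d\gamma_d,\qquad c_i\in\mathfrak z\ \text{constant},
\end{equation}
where the $\gamma_i$ are fixed, linearly independent characteristics of conservation laws. Indeed, take these laws $(A_i,B_i)$ in normal form. Then $(A,B)-\sum_ic_i(A_i,B_i)$ is a normal representation with zero characteristic, so it vanishes and $(A,B)$ is abelian. The $1\times1$ case of \eqref{goal} shows that the space of conservation laws has dimension $d$.

\subsection{Even $N$}

Let $A\neq0$ have order $r$, and put $j=\max(2r,N)$. Differentiating \eqref{char} with respect to $u_{N+j}$ gives
\[
aC_{u_j}+(aC)_{u_j}=0 .
\]
For $2r>N$ this says $C_{u_{2r}}=0$, and for $2r<N$ it says $C=0$. Both are impossible. So $2r=N$ and $C=cz+c_0$, where $c=(-1)^rA_{u_ru_r}\ne0$ and $c_0$ are independent of $z$. The equation becomes $(m+1)cz+(m-1)c_0=0$. Hence $m=-1$ and $c_0=0$. In particular $A=0$ and $d=0$ when $s\ne1$.

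For $s=1$ we have $N\ge4$ and $aC=-cF$, so \eqref{char} reads
\[
z\nabla_yc=\sum_{j=1}^N\binom NjF_{N-j}\nabla^jc .
\]
Since $r+N<2N-1$, only $F_{N-1}$ depends on $u_{2N-1}$. Thus $\nabla c=0$, and then $\nabla_yc=0$. By \eqref{centre}, $c$ is a constant in $\mathfrak z$. The function $\gamma_1=z$ satisfies the scalar equation \eqref{char} and is the variational derivative of $(-1)^ru_r^2/2$. This proves \eqref{goal} with $d=1$.

\subsection{Odd $N$: a bound for the order}

Now \eqref{char} is $\mathcal E(C)=0$, where $\mathcal E(W):=\nabla^N(aW)-\nabla_yW$. Write $W_i:=W_{z_i}$. Let $j\ge1$, and let $\ad A$ have order less than $N+j$. From \eqref{comm} and $(F_i)_{z_e}=\binom ie\partial^{i-e}a$ we obtain
\begin{equation}\label{rec}
\mathcal E(W)_{z_{N+j-1}}=Nab^j\,\nabla(b^{-j}W_j)+\delta_{j1}a'W-\Theta_j ,
\end{equation}
where
\[
\Theta_j:=\nabla_yW_{N+j-1}+\sum_{i>j}\binom{N+i}{N+j-1}(\partial^{i-j+1}a)W_i-\sum_{e=2}^N\binom Ne\nabla^e(aW_{j-1+e}).
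\]
The expression $\Theta_j$ involves only the $W_i$ with $i>j$. Suppose that $A$ has order $r$ and that $k:=2r-N\ge3$. Then \eqref{rec} with $j=k$, together with \eqref{centre} and \eqref{helm}, gives
\begin{equation}\label{top}
C_k=(-1)^rA_{u_ru_r}=c(y)\,b^k,\qquad 0\ne c(y)\in\mathfrak z .
\end{equation}

We prove by induction on $\dim\mathfrak g$ that $r\le N$. Suppose that $r>N$, so that $k\ge N+2$. By \eqref{top}, $\mathfrak z\ne0$. The pair $(\ad A,\ad B)$ is a normal representation with the smaller algebra $\mathfrak g/\mathfrak z$. Hence $\ad A\in\mathcal P_0$, and then $\ad B\in\mathcal P_{N-1}$ by \eqref{zc} and \eqref{int}. Consequently $\nabla$ and $\nabla_y$ act on leading parts as $\partial$ and $D$, and \eqref{rec} holds for every $j\ge1$.

If $C_i\in\mathcal P_{k-i}$ for all $i>j$, then $\Theta_j\in\mathcal P_{k-j+1}$. By \eqref{int} and descending induction, $C_j\in\mathcal P_{k-j}$ for all $j\ge2$. So $C=C^*+C^\flat$, where $C^*\in\mathcal P_k$ and $C^\flat$ is independent of $z_2,z_3,\dots$. Differentiating \eqref{rec} for $j=1$ with respect to $z_2$ gives $C^\flat_{z_1z_1}\in\mathcal P_{k-2}$. Thus $C\in\mathcal P_k$.

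A suitable scalar component of the leading part of $C$ is a homogeneous element $\Sigma=b^kz_k+\cdots$ of $\mathcal A$ with $D\Sigma=\partial^N(a\Sigma)$. Linearizing this identity shows that $L:=\sum_j\Sigma_{z_j}\partial^j$ satisfies $T(L)=\partial^N\circ a'\Sigma$, an operator of order $N$. Since $k$ is odd, Proposition \ref{obs} shows that $k=N+2$ and that $b^{N+2}z_1^2$ is not conserved.

But then $r=N+1$, and \eqref{top} gives $A-\frac12c\,b^{N+2}z_1^2\in\mathcal P_1$. Therefore $\Sigma=-\partial^N\Gamma$, where $\Gamma$ is the variational derivative of $\frac12b^{N+2}z_1^2$ with respect to $z$. The equation for $\Sigma$ becomes $\partial^N(D\Gamma-a\,\partial^N\Gamma)=0$. The bracket is homogeneous of positive weight, so it vanishes and $b^{N+2}z_1^2$ is conserved. This contradiction proves that $r\le N$.

\subsection{Odd $N$: representations of order at most $N$}

Put $n:=(N+1)/2$ and $\alpha:=N/(1-m)$. By \eqref{top}, $A_{zz}=-h(y)a$ for some $\mathfrak z$-valued $h$, which is zero if $r<N$. Let $g(z)$ satisfy $g''=a$ and vanish together with $g'$ at the base point. Then $\tilde A:=A+hg$ satisfies (N1) and (N2), has order $\tilde r<N$, and $\ad\tilde A=\ad A$. Its characteristic $\tilde C=C-hF_N$ satisfies
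\[
\mathcal E(\tilde C)=h'F_N .
\]
If $2\tilde r-N\ge3$, then the derivation of \eqref{top} applies to $\tilde C$ and shows that $\tilde A_{u_{\tilde r}u_{\tilde r}}$ depends on $z$. This contradicts $\tilde r<N$. So $\tilde r\le n$.

By \eqref{helm}, $c:=\tilde C_{z_1}$ has order at most $n$, and $\tilde C_z=n\nabla c$. Formula \eqref{rec} with $j=1$ reads $Na\nabla c-a'z_1c+a'\tilde C=ah'$, that is,
\[
\tilde C=cz_1+z\Big(\alpha\nabla c-\frac{h'}{1-m}\Big).
\]
Comparing the two expressions for $\tilde C_z$, we get
\[
(\alpha-n)\nabla c+\alpha z(\nabla c)_z=\frac{h'}{1-m}.
\]
For $N\ge5$ we have $n+1<N$, so $(\nabla c)_z=0$. For $N=3$ we have $(\nabla c)_z=c_{u_2}$, and the coefficient of $z$ gives $(2\alpha-2)c_{u_2}=0$. Here $\alpha\ne1$, since $(3,\frac12)$ is exceptional. In all cases, therefore,
\begin{equation}\label{low}
C=hF_N+cz_1+nz\nabla c,\qquad (1-m)(\alpha-n)\nabla c=h' .
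\end{equation}

The scalar functions that will occur are all variational derivatives. Indeed, $F_N$ is that of $-g$. For a polynomial $\phi(t)$ of degree at most two, $\phi z_1+n\phi'z$ is that of $\frac{(-1)^n}2\big(\phi u_n^2+\binom n2\phi''u_{n-1}^2\big)$.

\emph{The case $\alpha\ne n$, that is, $s\ne(N+1)/(N-1)$.} Put $\nu:=1/((1-m)(\alpha-n))$. By \eqref{low} and \eqref{centre}, $c=\nu th'+h_1$ with $h_1(y)\in\mathfrak z$. On scalar functions we have
\[
\mathcal E(F_N)=\mathcal E(z_1)=0,\qquad \mathcal E(tz_1+nz)=F_N/\nu .
\]
Hence $0=\mathcal E(C)=-\nu h''(tz_1+nz)-h_1'z_1$, so that $h''=h_1'=0$. This proves \eqref{goal} with $d=3$ and
\[
\gamma_1=F_N,\qquad\gamma_2=z_1,\qquad\gamma_3=yF_N+\nu(tz_1+nz).
\]

\emph{The case $\alpha=n$.} Here $N\ge7$, $h$ is constant and $nm=1-n$. Thus $a\tilde C=cF_1+(1-n)F\nabla c$, and
\[
\nabla^N(a\tilde C)=\sum_{j=0}^{N+1}\kappa_jF_{N+1-j}\nabla^jc,\qquad \kappa_j:=\binom Nj-(n-1)\binom N{j-1}.
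\]
We have $\kappa_0=1$, $\kappa_1=n$, $\kappa_2=0$, $\kappa_3=-\frac{N+1}6\binom N2\neq0$ and $\kappa_{N+1}=1-n$. The equation $\mathcal E(\tilde C)=0$ therefore reduces to
\begin{equation}\label{proj}
z_1\nabla_yc+nz\nabla\nabla_yc=\sum_{j=3}^{N+1}\kappa_jF_{N+1-j}\nabla^jc .
\end{equation}
The functions $\nabla_yc$ and $\nabla^jc$, $j\le N$, have order at most $3n-1$. The terms $nz\nabla\nabla_yc$ and $\kappa_{N+1}F\nabla^{N+1}c$ have order at most $3n$, and both have the $u_{3n}$-derivative $(1-n)Fc_{u_n}$. Since $n\ge4$, we have $2N-2\ge3n$. Differentiating \eqref{proj} with respect to $u_{2N-2}$ thus leaves only $\kappa_3a\nabla^3c=0$.

Three applications of \eqref{centre} show that $c$ is a polynomial in $t$ of degree at most two, with $\mathfrak z$-valued coefficients depending on $y$. Then \eqref{proj} is equivalent to $c_y=0$. This proves \eqref{goal} with $d=4$ and the characteristics
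\[
F_N,\qquad z_1,\qquad tz_1+nz,\qquad t^2z_1+2ntz .
\]
The outcome of this section is as follows.

\begin{proposition}\label{abel}
If $(N,s)$ is not exceptional, every Lax representation of \eqref{sys} is gauge equivalent to an abelian one. The space of conservation laws has the dimension $d$ stated in Proposition \ref{main}.
\end{proposition}

\section{Differential-algebraic integrability analysis: the exceptional cases}

\subsection{Autonomous Lax representations}

Let $(N,s)$ be $(3,2)$ or $(5,\frac32)$, and put $n=(N+1)/2$. We use the known linear problems of Harry Dym type \cite{KD,DP},
\begin{equation}\label{lin}
\partial^n\psi=\lambda z\psi,\qquad D\psi=\lambda\mathcal B\psi,
\end{equation}
where $\mathcal B=F_1-2F\partial$ for $N=3$ and $\mathcal B=F_2-3F_1\partial+6F\partial^2$ for $N=5$. The Leibniz rule gives, respectively,
\[
\partial^2\circ\mathcal B=F_3-3F_1\partial^2-2F\partial^3,\qquad
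\partial^3\circ\mathcal B=F_5+10F_2\partial^3+15F_1\partial^4+6F\partial^5 .
\]
Apply these operators to $\psi$, and use the first equation of \eqref{lin} together with the identity $Fz_1=-szF_1$ and its derivative. In both cases the result is
\begin{equation}\label{compat}
(\partial^n-\lambda z)\mathcal B\psi=F_N\psi .
\end{equation}
Since $Dz=F_N$, the system \eqref{lin} is compatible. For $f=(\psi,\dots,\partial^{n-1}\psi)^{\intercal}$, the relations $D_x=\bar z_xD$ and $\bar z_xF_i=u_{i,x}$ turn it into \eqref{lax3} and \eqref{lax5}. One can also check \eqref{zs} entry by entry, using $(D_t+u_x)u_{i,x}=u_{i+1,x}$ and $D_tz=-szu_x$.

The characteristic is $C=-\lambda\nabla^NE_{n1}$, where $E_{n1}$ is a matrix unit. It equals
\[
2\lambda^2\begin{pmatrix}2z&0\\-z_1&-2z\end{pmatrix}\quad(N=3),\qquad
3\lambda^2\begin{pmatrix}-3z&0&0\\ z_1&0&0\\0&z_1&3z\end{pmatrix}\quad(N=5).
\]
Its eigenvalues are gauge invariants, and they distinguish all $\lambda>0$. Moreover $[C,\nabla C]\ne0$, because its $z_2$-derivative is $[C,C_{z_1}]\ne0$. This commutator is gauge covariant and vanishes for every abelian representation.

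\subsection{Conservation laws}

Put $\lambda=\kappa^n$ and $\chi=\partial\psi/\psi$. The Riccati equation $\mathcal R(\chi):=(\partial+\chi)^n1=\kappa^nz$ has a formal solution
\[
\chi=\sum_{j\ge0}\kappa^{1-j}\chi_j,\qquad\chi_0=z^{1/n},
\]
with $\chi_j\in\mathcal A$ of weight $j$. Let $\sigma:=\lambda\psi^{-1}\mathcal B\psi$, written in terms of $\chi$. The linearization $\mathcal R'$ sends $D\chi$ to $\lambda F_N$, and by \eqref{compat} it also sends $\partial\sigma$ to $\lambda F_N$. It is injective on formal series, since its leading term is multiplication by $n(\kappa\chi_0)^{n-1}$. Hence $D\chi=\partial\sigma$, and the coefficients of $\bar z_x\sigma$ are conserved densities of \eqref{sys}.

To see that infinitely many of them are independent, expand in $\epsilon:=z-1$. The linear part $\chi^{(1)}$ of $\chi$ satisfies $((\kappa+\partial)^n-\kappa^n)\chi^{(1)}=\kappa^n\partial\epsilon$. Modulo total derivatives, the quadratic part is $-\frac{n-1}{2\kappa}(\chi^{(1)})^2$. For $n=2$ and $n=3$ this is, respectively,
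\[
-\tfrac12\kappa^3\,\epsilon\,(4\kappa^2-\partial^2)^{-1}\epsilon,\qquad
-\kappa^5\,\epsilon\,(9\kappa^4-3\kappa^2\partial^2+\partial^4)^{-1}\epsilon .
\]
Neither expansion in $\partial/\kappa$ terminates. So, for infinitely many $i$, the linear part of the characteristic of $\chi_{2i}$ is a nonzero multiple of $z_{N+2i}$. These conservation laws are linearly independent.

\subsection{The linearizable cases}

For $s=-1$, equation \eqref{scalar} is the linear equation $Du_0=\partial^Nu_0$. It has the conservation laws with $A=u_0\exp(\kappa t-(-\kappa)^Ny)$, where $\kappa$ is arbitrary.

For $(N,s)=(2,1)$ and $(3,\frac12)$ we have $m=1-N$. Take $\zeta:=u_{N-1}$ and $y$ as independent variables, and write $t=\tau(\zeta,y)$. Then $\tau_\zeta=1/z$, $\partial=z\,\partial_\zeta$ and $F=\tau_\zeta^{N-1}$. For $N=2,3$ this gives
\[
\tau_y=-F_{N-1}/z=-(N-1)\,\partial_\zeta^N\tau .
\]
Integration by parts shows that $A=\exp(\kappa\zeta+(N-1)(-\kappa)^Ny)$ defines a conservation law. In each case the characteristics for distinct $\kappa\ne0$ are linearly independent. We have arrived at the following.

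\begin{proposition}\label{exc}
Parts \textup{(a)} and \textup{(b)} of Proposition \ref{main} hold.
\end{proposition}

Propositions \ref{symp}, \ref{abel} and \ref{exc} together prove Proposition \ref{main}.

\begin{remark}
The Lax representations given in \cite{BPAP} are gauge equivalent to zero, so they are fake in the sense discussed in \cite{Sa}. For $N=2$, the $D_t$-equation given there makes $D_t$ annihilate $f_1$ and $\lambda uf_1+\bar z_xf_2$. For $N=3$, the entry printed as $-\lambda z_x$ must be read as $-\lambda\bar z_x$ for the ideal used there to be invariant. Then $D_t$ annihilates
\[
f_1,\qquad f_2+\lambda tf_1,\qquad \lambda^2u_1f_1+\lambda u_2f_2+\bar z_xf_3 .
\]
Taking these as new components gives $A=0$. Any compatible $B$ then depends only on $\bar z$ and is removed by a further gauge transformation. In particular, \eqref{lax3} is not a gauge transform of the earlier representation.
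\end{remark}

\section{Concluding remarks}

The flow \eqref{sys} has infinitely many independent local conservation laws exactly in the exceptional cases. For positive integer exponents these are the linearizable flow $(N,s)=(2,1)$ and the flow $(3,2)$. The latter is integrable because it is the Harry Dym equation with the physical time as its spatial variable, and this mechanism does not extend to other $N$ with $s=2$. Eliminating the second component of $f$ from \eqref{lax3} gives a Schr\"odinger equation in $x$ whose potential is cubic in $\lambda$. Spectral problems of this type were studied by Antonowicz and Fordy \cite{AF}.

The negative statements concern local analytic structures, with arbitrary explicit dependence on $t$, $x$ and $\bar z$. They do not cover Lax representations that involve further nonlocal variables, or Poissonian operators whose inverses are not differential operators. We have also not constructed a second Poissonian structure for the five-component flow $(N,s)=(5,\frac32)$.

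\end{document}
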